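\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
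\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Id}{\mathbf{1}}

\title[Universality for Markovian sums of matrices]{A short proof of universality for sums of matrices with Markovian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Van Werde and Sanders that compares the tracial moments of a sum of matrices driven by a $\psi$-mixing Markov chain with those of a Gaussian matrix.
The error bound is recovered in full, and the proof also covers exponentially $\psi$-mixing sequences that are not Markovian.

No cumulants are used, either classical or Boolean.
We instead apply Taylor's formula to third order along a path that deletes the summands in order of their distance to a given time.
\end{abstract}

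\maketitle

\section{Introduction}

Many random matrices are sums of small pieces, and their spectra tend to depend on the pieces only through means and covariances.
This is an instance of \emph{universality}.
Brailovskaya and Van Handel \cite{BvH} made it quantitative for arbitrary sums of independent bounded matrices.
Their comparison transfers the sharp Gaussian estimates of \cite{BBvH} to such sums, and thereby often removes the logarithmic loss in the matrix Bernstein inequality \cite{TroppIntro}.

Van Werde and Sanders \cite{VWS} extended the comparison to summands $\bX_i=\bF_i(Z_i)$ that are functions of a Markov chain.
If $\bS$ is the sum and $\bG$ is Gaussian with the same mean and covariance, then their main theorem \cite[Theorem 2.4]{VWS} reads
\begin{equation}\label{eq:intro}
\bigl|\E[\tr \bS^{2p}]^{\frac1{2p}}-\E[\tr \bG^{2p}]^{\frac1{2p}}\bigr|
\le c\,(R\Psi^2\varsigma^2p^2)^{\frac13}+c\,R\Psi p .
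\end{equation}
Here $R$ bounds the norms of the centered summands, $\varsigma^2=\|\sum_i\E[\bX_i^2]\|$, and $\Psi$ is a mixing time.

Their proof starts from a cumulant expansion to all orders.
It converts classical cumulants into Boolean ones, represents the latter through auxiliary random variables, and then estimates a sum over permutations that is weighted according to their increasing runs.

\subsection{Universality without cumulants}
The purpose of this paper is to prove \eqref{eq:intro} without any of these steps; see Theorem \ref{thm:main}.
The assumptions are unchanged, and so is the dependence on every parameter.
Beyond basic measure theory and linear algebra, we only take for granted H\"older's inequality for matrices, Hadamard's three-lines theorem, and Gaussian integration by parts.
In particular, we invoke neither a lemma from \cite{VWS} nor universality for independent summands.

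\subsection{Related work}
The argument in \cite[Section 4]{VWS} is the only earlier proof of \eqref{eq:intro} that we know of.
We keep its outer frame, which comes from \cite{BvH}: interpolate between $\bS$ and $\bG$, and derive a differential inequality.
As in \cite{VWS}, mixing is used through bounds on densities.
Lemma \ref{lem:trace} is a deterministic form of the trace inequalities in \cite[Proposition 5.1]{BvH} and \cite[Lemma 4.16]{VWS}, and is proved by the same method.

For independent summands, Tropp \cite{TroppExch} recently gave a proof without cumulants.
The strategy of stopping at third order, at the price of a matrix Rosenthal inequality, is due to him.
His argument uses exchangeable counterparts obtained by resampling one summand, an operation that does not preserve the law of a dependent sequence.
Matrix concentration inequalities for Markov chains under other mixing assumptions can be found in \cite{NSW,PXZ,Zanetti}.
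These bound the norm from above and do not give a two-sided Gaussian comparison.

Our treatment of the dependence is borrowed from the central limit theory of mixing sequences.
Deleting a growing window around one summand goes back to Stein \cite{Stein} and Tikhomirov \cite{Tikhomirov}; see \cite{LS} for a multivariate version following Sunklodas.
Decoupling at the largest gap between time indices is also standard \cite{DL}, as is the combination of Stein's method with Gaussian interpolation \cite{Rollin}.
Our contribution is to make this scheme yield the matrix variance $\varsigma^2$ together with the powers of $p$ and $\Psi$ in \eqref{eq:intro}.

\subsection{Proof techniques}
Fix a time $i$ and delete the summands continuously, those nearest to $i$ first.
Taylor's formula along this path expresses the rate of change along the interpolation through third derivatives of $\bM\mapsto\tr\bM^{2p}$.
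The three directions are summands at distance about $0$, $x$, and $y$ from $i$.
A gap of length $\max\{x,y\}/2$ is always available for decoupling, so mixing supplies an exponentially small factor.
Its integral over $x$ and $y$ is the source of the factor $\Psi^2$.

The obstacle specific to matrices is the sum over $i$.
This sum has to end up inside the norm, although the derivatives are evaluated at a different point for each $i$.
The key observation is that the constraints $\|\bB_i\|\le R$ and $\sum_i\bB_i^2\preceq\sum_i\bX_i^2$ on a family $(\bB_i)_i$ are convex and hold for every time shift of $(\bX_i)_i$.
They therefore hold for the deleted windows, divided by their length.
A single deterministic inequality, Lemma \ref{lem:derivative}, then handles both the directions and the moving base point.

\subsection{Notation}
Matrices are complex and of size $d\times d$.
We write $\Id$ for the identity, $\|\cdot\|$ for the operator norm, $\preceq$ for the positive semidefinite order, $|\bM|=(\bM^*\bM)^{1/2}$, and $\tr=d^{-1}\operatorname{Tr}$.
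For $q\ge1$, the formula $\|\bM\|_q=\E[\tr|\bM|^q]^{1/q}$ defines a norm on random matrices that is monotone on positive semidefinite ones.
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E\tr[\bA\bB^r]\le\|\bA\|_q\|\bB\|_q^r\qquad\text{for }\bA,\bB\succeq0\text{ and }0\le r\le q-1.
\end{equation}
The derivative of a function $g$ at $\bM$ in the directions $\bB_1,\dots,\bB_k$ is $D^kg(\bM)[\bB_1,\dots,\bB_k]$.
For a set of times $I$ we put $Z_I=(Z_j)_{j\in I}$, and $Z_{\le a}$ and $Z_{\ge a}$ are defined likewise.

\subsection{Structure of this paper}
Section \ref{sec:results} describes the model and states the theorem.
Section \ref{sec:proof} contains the complete proof.

\section{Results}\label{sec:results}

\subsection{Matrix models and parameters}
The setting is that of \cite{VWS}.
Let $Z=(Z_i)_{i=1}^n$ be a Markov chain whose coordinates take values in standard Borel spaces.
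It need not be stationary or time-homogeneous.
Let $\bX_i=\bF_i(Z_i)$ for measurable functions $\bF_i$ with values in the self-adjoint matrices, and assume that $\E[\bX_i]=0$.
Given a deterministic self-adjoint matrix $\bS_0$, set
\[
\bS=\bS_0+\sum_{i=1}^n\bX_i .
\]

\subsubsection{Gaussian model}
Let $\bG$ be a self-adjoint random matrix such that the real and imaginary parts of its entries are jointly Gaussian, with the same means and covariances as those of $\bS$.
Only the law of $\bG$ matters, so we take it independent of $Z$.

\subsubsection{Dependence parameter}
For random variables $V$ and $W$, let $\psi(V,W)$ be the least $\varepsilon\in[0,\infty]$ such that $|\P(A\cap B)-\P(A)\P(B)|\le\varepsilon\P(A)\P(B)$ for all events $A\in\sigma(V)$ and $B\in\sigma(W)$ of positive probability.
The mixing time of the chain is
\[
\Psi=\min\bigl\{j\ge1:\ \psi(Z_i,Z_{i+j})\le\tfrac14\text{ whenever }1\le i\le n-j\bigr\}.
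\]

\subsubsection{Matrix parameters}
The summands are assumed to be bounded, and we put
\[
R=\operatorname*{ess\,sup}\max_{1\le i\le n}\|\bX_i\|,
\qquad
\varsigma^2=\Bigl\|\sum_{i=1}^n\E[\bX_i^2]\Bigr\| .
\]

\subsection{Results}
The following is \cite[Theorem 2.4]{VWS} with explicit constants, which we have not tried to optimize.

\begin{theorem}\label{thm:main}
For every integer $p\ge1$,
\[
\bigl|\E[\tr \bS^{2p}]^{\frac1{2p}}-\E[\tr \bG^{2p}]^{\frac1{2p}}\bigr|
\le 48\,R^{\frac13}\Psi^{\frac23}\varsigma^{\frac23}p^{\frac23}+450\,R\Psi p .
\]
\end{theorem}

\begin{remark}
The Markov property is used only in Lemma \ref{lem:markov}, which shows that
\begin{equation}\label{eq:mixing}
\psi(Z_{\le a},Z_{\ge a+k\Psi})\le4^{-k}\qquad\text{for all integers $a$ and all integers }k\ge1.
\end{equation}
Theorem \ref{thm:main} therefore holds for any sequence $Z$, Markovian or not, and any integer $\Psi\ge1$ that satisfy \eqref{eq:mixing}.
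For example, it covers sequences with a finite range of dependence.
\end{remark}

\section{Proof of \texorpdfstring{Theorem \ref{thm:main}}{the theorem}}\label{sec:proof}

The left-hand side of the theorem vanishes if $p=1$ or $R=0$.
So assume that $q:=2p\ge4$ and $R>0$, and write
\[
f(\bM)=\tr\bM^q,\qquad \bY=\sum_{i=1}^n\bX_i,\qquad \bQ=\sum_{i=1}^n\bX_i^2,\qquad \bH=\bG-\bS_0 .
\]
For integers $j\notin\{1,\dots,n\}$, let $Z_j$ be constant and $\bX_j=0$.
Sums over $i$ always run over $\{1,\dots,n\}$.
Take copies $Z'$ and $Z''$ of $Z$ such that $Z,Z',Z'',\bG$ are independent.
One or two primes on a matrix mean that it is computed from $Z'$ or $Z''$ in place of $Z$.

Section \ref{sec:path} sets up the interpolation and the deletion path.
Sections \ref{sec:psi} and \ref{sec:trace} provide the probabilistic and the matrix-analytic estimate, and Section \ref{sec:end} combines the two.

\subsection{The interpolation and the deletion path}\label{sec:path}
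For $t\in[0,1]$ define
\[
\bS(t)=\bS_0+\sqrt t\,\bY+\sqrt{1-t}\,\bH,\qquad u(t)=\E f(\bS(t))=\|\bS(t)\|_q^q .
\]
The function $u$ is a polynomial in $\sqrt t$ and $\sqrt{1-t}$.
Gaussian integration by parts gives $\E\,Df(\bS(t))[\bH]=\sqrt{1-t}\;\E\,D^2f(\bS(t))[\bY',\bY']$, because $\bY'$ is independent of $\bS(t)$ and has the same second moments as $\bH$.
For $0<t<1$, the derivative $\dot u$ thus satisfies
\begin{equation}\label{eq:udot}
2t\,\dot u(t)=\E\,Df(\bS(t))[\sqrt t\,\bY]-\E\,D^2f(\bS(t))[\sqrt t\,\bY',\sqrt t\,\bY'] .
\end{equation}

We will expand two matrices of the form $\bM=\bA+\sum_j\bV_j$, namely
\begin{align}
\bM&=\bQ &&\text{with}\quad \bV_j=\bX_j^2,\quad \bA=0;\label{eq:caseQ}\\
\bM&=\bS(t) &&\text{with}\quad \bV_j=\sqrt t\,\bX_j,\quad \bA=\bS_0+\sqrt{1-t}\,\bH.\label{eq:caseS}
\end{align}
In either case, define for $1\le i\le n$ and real $x\ge0$
\begin{equation}\label{eq:path}
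\begin{aligned}
\bU_i(x)&=\bV_{i-\lfloor x\rfloor}+\bV_{i+1+\lfloor x\rfloor},\\
\bM_i(x)&=\bM-\int_0^x\bU_i(y)\intd y=\bA+\int_x^\infty\bU_i(y)\intd y .
\end{aligned}
\end{equation}
The path $\bM_i$ is piecewise linear, starts at $\bM$, and equals $\bA$ for $x\ge n$.
By the fundamental theorem of calculus, every polynomial $g$ satisfies
\begin{equation}\label{eq:ftc}
g(\bM_i(x))=g(\bA)+\int_x^\infty Dg(\bM_i(y))[\bU_i(y)]\intd y .
\end{equation}
The point of the construction is that $\bU_i(x)$ and $\bM_i(x)$ depend on the chain only through the variables $Z_j$ with $j\le i-\lfloor x\rfloor$ or $j\ge i+1+\lfloor x\rfloor$.

\subsection{Decay of dependence}\label{sec:psi}
For $\varepsilon<\infty$, the bound $\psi(V,W)\le\varepsilon$ holds if and only if the law of $(V,W)$ has a density with values in $[1-\varepsilon,1+\varepsilon]$ with respect to the product of its marginals.
Indeed, the defining inequalities pass from rectangles to all measurable sets by the monotone class theorem.
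The next lemma is classical \cite{BHK}.

\begin{lemma}\label{lem:markov}
The chain $Z$ satisfies \eqref{eq:mixing}.
\end{lemma}

\begin{proof}
Write $1+\delta_{a,b}$ for the density of $(Z_a,Z_b)$ with respect to $\P_{Z_a}\otimes\P_{Z_b}$ when it exists.
It exists for $b=a+\Psi$, and then $|\delta_{a,b}|\le1/4$.
Since $\delta_{a,b}$ integrates to zero in each variable, the Chapman--Kolmogorov equation for $a<b<c$ becomes
\[
\delta_{a,c}(z_a,z_c)=\int\delta_{a,b}(z_a,z_b)\,\delta_{b,c}(z_b,z_c)\intd\P_{Z_b}(z_b).
\]
By induction, $|\delta_{a,b}|\le4^{-k}$ for $b=a+k\Psi$.
By the Markov property, $1+\delta_{a,b}(z_a,z_b)$ is also the density of $(Z_{\le a},Z_{\ge b})$ with respect to $\P_{Z_{\le a}}\otimes\P_{Z_{\ge b}}$.
\end{proof}

It follows that an interval of the chain can be replaced by an independent copy at a small relative cost, provided that its surroundings are not observed.

\begin{lemma}\label{lem:decouple}
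Let $I\subset\mathbb Z$ be a finite nonempty interval, let $x\ge0$ be real, and let $O$ be the set of integers at distance at least $\lfloor x\rfloor$ from $I$.
If $\xi=\Phi(Z_I,Z_O)$ and $\tilde\xi=\Phi(Z'_I,Z_O)$ are integrable, where $\Phi$ is a measurable real function, then
\[
|\E\xi-\E\tilde\xi|\le6\,\e^{-x/\Psi}\bigl(\E|\xi|+\E|\tilde\xi|\bigr).
\]
\end{lemma}

\begin{proof}
The claim is trivial for $x<\Psi$, as $6/\e>1$.
Otherwise put $k=\lfloor x/\Psi\rfloor\ge1$ and $\varepsilon=4^{-k}$.
Let $O_-$ and $O_+$ be the parts of $O$ to the left and to the right of $I$.
They lie at distance at least $k\Psi$ from $I$ and at least $2k\Psi$ from each other.

Let $\nu$ be the product of the laws of $Z_I$, $Z_{O_-}$, and $Z_{O_+}$.
Applying \eqref{eq:mixing} on both sides of $I$ shows that $(Z_I,Z_O)$ has a $\nu$-density $\rho$ with $(1-\varepsilon)^2\le\rho\le(1+\varepsilon)^2$.
Applying it between $O_-$ and $O_+$ shows that $(Z'_I,Z_O)$ has a $\nu$-density $\tilde\rho$ with $|\tilde\rho-1|\le\varepsilon^2$.
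Since $\varepsilon\le1/4$, we get $|\rho-\tilde\rho|\le3\varepsilon$ and $\rho+\tilde\rho\ge3/2$.
Hence $|\rho-\tilde\rho|\le2\varepsilon(\rho+\tilde\rho)$.
Integrate this against $|\Phi|\intd\nu$ and use $2\varepsilon\le2\e^{1-x/\Psi}\le6\e^{-x/\Psi}$.
\end{proof}

\subsection{Derivatives of tracial moments}\label{sec:trace}
Let $L>0$ and $\bP\succeq0$.
Call a deterministic family $(\bB_i)_{i=1}^n$ of self-adjoint matrices \emph{$(L,\bP)$-dominated} if
\[
\max_i\|\bB_i\|\le L\qquad\text{and}\qquad\sum_i\bB_i^2\preceq\bP .
\]
The second condition says that $\sum_i\|\bB_iv\|^2\le\langle v,\bP v\rangle$ for every vector $v$.
The dominated families therefore form a convex set.

\begin{lemma}\label{lem:trace}
Let $k\ge2$, let $(\bB_{i,1})_i,\dots,(\bB_{i,k})_i$ be $(L,\bP)$-dominated, and let $\bM$ be any self-adjoint matrix.
For integers $r_1,\dots,r_k\ge0$ with sum $r$,
\[
\sum_i\bigl|\tr[\bB_{i,1}\bM^{r_1}\cdots\bB_{i,k}\bM^{r_k}]\bigr|\le L^{k-2}\tr[\bP|\bM|^r].
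\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\bM$ is invertible.
Then $\bM=\bJ|\bM|$ for a unitary $\bJ$ that commutes with $|\bM|$.
For suitable scalars $\omega_i$ of modulus one, the left-hand side is the value at $(r_1,\dots,r_k)$ of the entire function
\[
h(z)=\sum_i\omega_i\tr\bigl[\bB_{i,1}\bJ^{r_1}|\bM|^{z_1}\cdots\bB_{i,k}\bJ^{r_k}|\bM|^{z_k}\bigr],\qquad z\in\mathbb C^k .
\]
Imaginary powers of $|\bM|$ are unitary, so $\varphi(x)=\sup\{|h(z)|:\Re z=x\}$ is locally bounded on $\mathbb R^k$.
Let $x,y\in\mathbb R^k$, $0<\theta<1$, and $\Re z=(1-\theta)x+\theta y$.
The three-lines theorem, applied to the bounded analytic function $\zeta\mapsto h(z+(\zeta-\theta)(y-x))$ on the strip $0\le\Re\zeta\le1$, gives $|h(z)|\le\varphi(x)^{1-\theta}\varphi(y)^\theta$.
Thus $\varphi$ is convex, and it suffices to bound it at the vertices of the simplex $\{x\in[0,\infty)^k:\sum_jx_j=r\}$.

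By cyclicity of the trace, we need only treat $\Re z=(0,\dots,0,r)$.
The $i$th trace in $h(z)$ then has the form $\tr[|\bM|^{r/2}\bB_{i,1}\bC_i\bB_{i,k}|\bM|^{r/2}\bW]$, where $\|\bC_i\|\le L^{k-2}$ and $\bW$ is unitary.
By the Cauchy--Schwarz inequality, its modulus is at most
\[
L^{k-2}\tr[\bB_{i,1}^2|\bM|^r]^{\frac12}\tr[\bB_{i,k}^2|\bM|^r]^{\frac12}
\le\tfrac12L^{k-2}\tr\bigl[(\bB_{i,1}^2+\bB_{i,k}^2)|\bM|^r\bigr].
\]
Summing over $i$ finishes the proof.
\end{proof}

The binomial theorem now lets the base point of a derivative depend on $i$.

\begin{lemma}\label{lem:derivative}
Let $2\le k\le q$, let $(\bB_{i,0})_i,\dots,(\bB_{i,k})_i$ be $(L,\bP)$-dominated, and let $\bM$ be any self-adjoint matrix.
For every $y\ge0$,
\[
\sum_i\bigl|D^kf(\bM-y\bB_{i,0})[\bB_{i,1},\dots,\bB_{i,k}]\bigr|
\le q^kL^{k-2}\tr\bigl[\bP(|\bM|+yL\Id)^{q-k}\bigr].
\]
\end{lemma}

\begin{proof}
By the product rule, $D^kf(\bN)[\bB_{i,1},\dots,\bB_{i,k}]$ is a sum of at most $q^k$ traces of products.
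Each product contains every direction once and $\bN$ in the other $q-k$ positions.
Substitute $\bN=\bM-y\bB_{i,0}$ in one such product and expand.
There are $\binom{q-k}{\ell}$ terms with exactly $\ell$ factors $-y\bB_{i,0}$.
After taking absolute values and summing over $i$, each of them contributes at most $y^\ell L^{k+\ell-2}\tr[\bP|\bM|^{q-k-\ell}]$ by Lemma \ref{lem:trace}.
Sum over $\ell$.
\end{proof}

\begin{corollary}\label{cor:path}
Consider \eqref{eq:caseQ} or \eqref{eq:caseS}, and let $L,m>0$ satisfy $\max_j\|\bV_j\|\le L$ almost surely and $\|\bM\|_q\le m$.
Let $k\in\{2,3\}$.
Suppose that each of $(\bB_{i,1})_i,\dots,(\bB_{i,k})_i$ is the family $(\bV_i)_i$, one of the families $(\bU_i(x))_i$ with $x\ge0$, or a primed or doubly primed version of these.
Then, for every $y\ge0$,
\[
\sum_i\E\bigl|D^kf(\bM_i(y))[\bB_{i,1},\dots,\bB_{i,k}]\bigr|
\le12\,q^k(2L)^{k-2}\Bigl\|\sum_i\bV_i^2\Bigr\|_q\,m^{q-k}\,\e^{2qLy/m}.
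\]
\end{corollary}

\begin{proof}
Put $\bP=4\sum_i\bigl(\bV_i^2+(\bV_i')^2+(\bV_i'')^2\bigr)$, so that $\|\bP\|_q\le12\|\sum_i\bV_i^2\|_q$.
Since $(\bB+\bC)^2\preceq2\bB^2+2\bC^2$ for self-adjoint $\bB$ and $\bC$, all the listed families are almost surely $(2L,\bP)$-dominated.
By \eqref{eq:path} we have $\bM_i(y)=\bM-y\bB_{i,0}$, where $\bB_{i,0}$ is the average of $\bU_i(x)$ over $0\le x\le y$.
By convexity, $(\bB_{i,0})_i$ is $(2L,\bP)$-dominated too.
Apply Lemma \ref{lem:derivative} to each realization and take expectations.
It remains to note that, by \eqref{eq:holder},
\[
\E\tr\bigl[\bP(|\bM|+2yL\Id)^{q-k}\bigr]\le\|\bP\|_q(m+2yL)^{q-k}\le\|\bP\|_q\,m^{q-k}\e^{2qLy/m}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}
One application of \eqref{eq:ftc} gives a Rosenthal-type inequality for $\bQ$.
As in the moment inequalities of \cite{MJCFT}, the moment is bounded in terms of itself.

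\begin{lemma}\label{lem:rosenthal}
It holds that $\|\bQ\|_q\le\varsigma^2+288\,q\Psi R^2$.
\end{lemma}

\begin{proof}
Work in the setting \eqref{eq:caseQ} and put $m=\|\bQ\|_q$.
We may assume that $m\ge4q\Psi R^2$.
Since $Df(\bQ)[\bB]=q\tr[\bQ^{q-1}\bB]$ and $\E\bQ'\preceq\varsigma^2\Id$,
\begin{align*}
q\,m^{q-1}(m-\varsigma^2)&\le\sum_i\E\,Df(\bQ)[\bV_i-\bV_i']\\
&=\int_0^\infty\sum_i\E\,D^2f(\bM_i(x))[\bV_i-\bV_i',\bU_i(x)]\intd x,
\end{align*}
where the equality follows from \eqref{eq:ftc} and $Df(0)=0$.
Apply Lemma \ref{lem:decouple} with $I=\{i\}$ to the $i$th term.
Then bound the two resulting sums by Corollary \ref{cor:path} with $k=2$ and $L=R^2$, noting that $\sum_i\bV_i^2\preceq R^2\bQ$.
This gives
\[
q\,m^{q-1}(m-\varsigma^2)\le\int_0^\infty6\e^{-x/\Psi}\cdot2\cdot12\,q^2R^2m^{q-1}\e^{x/(2\Psi)}\intd x=288\,q^2\Psi R^2m^{q-1}.\qedhere
\]
\end{proof}

Two applications of \eqref{eq:ftc} give the differential inequality.

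\begin{lemma}\label{lem:rate}
Let $m(t)=\max\{\|\bS(t)\|_q,\,8q\Psi R\}$.
For $0<t<1$,
\[
|\dot u(t)|\le9216\,q^3R\Psi^2\|\bQ\|_q\,m(t)^{q-3}.
\]
\end{lemma}

\begin{proof}
Work in the setting \eqref{eq:caseS}.
For $x,y\ge0$ define the following random variables, whose dependence on $(x,y)$ we suppress:
\begin{align*}
a_i&=D^3f(\bM_i(y))[\bV_i,\bU_i(x),\bU_i(y)],&
\tilde a_i&=D^3f(\bM_i(y))[\bV_i'',\bU_i(x),\bU_i(y)],\\
b_i&=D^3f(\bM_i(y))[\bV_i',\bU_i'(x),\bU_i(y)],&
\tilde b_i&=D^3f(\bM_i(y))[\bV_i'',\bU_i'(x),\bU_i(y)].
\end{align*}
Here $\E\tilde a_i=\E\tilde b_i=0$, because $\bV_i''$ is centered and independent of the other matrices.

\emph{Step 1: Expansion.}
Apply \eqref{eq:ftc} to $Df(\cdot)[\bV_i]$ at the start of the path, and then again to the resulting integrand.
Apply it also to $D^2f(\cdot)[\bV_i',\sqrt t\,\bY']$.
Since $\int_0^\infty\bU_i(x)\intd x=\sqrt t\,\bY$, and likewise with primes, we find
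\begin{align*}
Df(\bM)[\bV_i]&=Df(\bA)[\bV_i]+D^2f(\bA)[\bV_i,\sqrt t\,\bY]+\int_0^\infty\!\!\int_x^\infty a_i\intd y\intd x,\\
D^2f(\bM)[\bV_i',\sqrt t\,\bY']&=D^2f(\bA)[\bV_i',\sqrt t\,\bY']+\int_0^\infty\!\!\int_0^\infty b_i\intd y\intd x.
\end{align*}
The matrix $\bA$ is independent of $(Z,Z')$.
Hence $Df(\bA)[\bV_i]$ has mean zero, and the two terms containing $D^2f(\bA)$ have equal means.
Subtracting and summing over $i$ turns \eqref{eq:udot} into
\begin{equation}\label{eq:double}
2t\,\dot u(t)=\int_0^\infty\!\!\int_0^\infty\sum_i\bigl(1_{\{x<y\}}\E a_i-\E b_i\bigr)\intd y\intd x .
\end{equation}

\emph{Step 2: Decoupling.}
Lemma \ref{lem:decouple} yields three estimates:
\begin{align}
|\E a_i-\E b_i|&\le6\e^{-(y-x)/\Psi}\bigl(\E|a_i|+\E|b_i|\bigr)&&\text{if }x<y,\label{eq:d1}\\
|\E a_i|&\le6\e^{-x/\Psi}\bigl(\E|a_i|+\E|\tilde a_i|\bigr)&&\text{if }x<y,\label{eq:d2}\\
|\E b_i|&\le6\e^{-x/\Psi}\bigl(\E|b_i|+\E|\tilde b_i|\bigr)&&\text{for all }x,y.\label{eq:d3}
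\end{align}
For \eqref{eq:d1}, condition on $\bG$ and take $I=\{i-\lfloor x\rfloor,\dots,i+1+\lfloor x\rfloor\}$.
The matrices $\bV_i$ and $\bU_i(x)$ are functions of $Z_I$, whereas $\bM_i(y)$ and $\bU_i(y)$ involve only times at distance at least $\lfloor y\rfloor-\lfloor x\rfloor\ge\lfloor y-x\rfloor$ from $I$.
For \eqref{eq:d2}, condition on $\bG$, take $I=\{i\}$, and use $Z''$ as the independent copy.
As $x<y$, the matrices $\bU_i(x)$, $\bU_i(y)$, and $\bM_i(y)$ involve only times at distance at least $\lfloor x\rfloor$ from $i$.
For \eqref{eq:d3}, condition on $(\bG,Z)$ and apply the lemma to the chain $Z'$ and its copy $Z''$, again with $I=\{i\}$.

\emph{Step 3: Summation.}
Put $w=\max\{x,y\}$.
If $x<y/2$, then $y-x\ge w/2$ and we use \eqref{eq:d1}.
Otherwise $x\ge w/2$ and we use \eqref{eq:d3}, together with \eqref{eq:d2} when $x<y$.
In both cases, the integrand in \eqref{eq:double} has modulus at most
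\[
6\e^{-w/(2\Psi)}\sum_i\E\bigl[|a_i|+|\tilde a_i|+|b_i|+|\tilde b_i|\bigr]
\le6\e^{-w/(2\Psi)}\cdot4\cdot24\,q^3R\,t\|\bQ\|_q\,m(t)^{q-3}\e^{w/(4\Psi)}.
\]
This inequality is Corollary \ref{cor:path} with $k=3$, $L=R$, and $m=m(t)\ge8q\Psi R$.
The integral of $\e^{-w/(4\Psi)}$ over $[0,\infty)^2$ equals $32\Psi^2$.
Dividing \eqref{eq:double} by $2t$ gives the claim, since $6\cdot4\cdot24\cdot32/2=9216$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $m(t)^3=\max\{u(t),(8q\Psi R)^q\}^{3/q}$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1)$.
By Lemma \ref{lem:rate} and $q=2p$, its derivative is almost everywhere bounded in modulus by
\[
\frac3q\,m(t)^{3-q}|\dot u(t)|\le48^3p^2R\Psi^2\|\bQ\|_q .
\]
Moreover, $|m(1)-m(0)|^3\le|m(1)^3-m(0)^3|$ and $0\le m(t)-\|\bS(t)\|_q\le16p\Psi R$.
Since $\bS(1)=\bS$ and $\bS(0)=\bG$, Lemma \ref{lem:rosenthal} now gives
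\[
\bigl|\|\bS\|_q-\|\bG\|_q\bigr|\le48\bigl(p^2R\Psi^2(\varsigma^2+576\,p\Psi R^2)\bigr)^{\frac13}+16\,p\Psi R .
\]
The theorem follows because the cube root is subadditive and $48\cdot576^{1/3}+16\le450$.
\end{proof}

\end{document}
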